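\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\dist}{dist}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\begin{document}

\title[Metric Dimension and Diameter]{Short Proofs of the Extremal Theorems for\\ Metric Dimension and Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{resolving set, metric dimension, diameter, order, twin graph}
\subjclass[2020]{05C12, 05C35}

\begin{abstract}
Among the connected graphs with metric dimension $\beta$ and diameter $D$, Hernando, Mora, Pelayo, Seara and Wood described those of least order and computed the greatest order. We give short, self-contained proofs of both theorems. An exchange argument shows that the graphs of least order are exactly those formed by attaching two paths, in a prescribed way, to a complete, complete bipartite or complete split graph. This description holds for every $D\geq1$. For the greatest order, we present the extremal graph as the set of lattice points of a convex polytope, and find its shortest paths by rounding line segments.
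\end{abstract}

\maketitle

\section{Introduction}

Consider a connected graph\footnote{All graphs are finite and simple, and those whose metric dimension is considered have at least two vertices. Adjacency is written $v\sim w$, and distance is written $\dist(v,w)$. For integers $a\leq b$, the set $\{a,\dots,b\}$ is written $[a,b]$.} $G$. Two vertices $v,w$ are \emph{resolved} by a vertex $x$ when $\dist(x,v)\neq\dist(x,w)$. A set $S\subseteq V(G)$ \emph{resolves} $G$ when any two distinct vertices are resolved by a member of $S$. The least size of such a set is the \emph{metric dimension} $\beta(G)$. These notions go back to Slater \cite{Slater} and to Harary and Melter \cite{HM}.

A graph with metric dimension $\beta$ and diameter $D$ has at least $\beta+D$ vertices \cite{CEJO,KRR,Yushmanov} and at most $D^\beta+\beta$ vertices \cite{CEJO,KRR}. These bounds raise two questions:
\begin{itemize}
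\item Which graphs attain the lower bound?
\item What is the best possible upper bound?
\end{itemize}
Chartrand, Eroh, Johnson and Oellermann \cite{CEJO} answered the first question for $D\leq2$. Hernando, Mora, Pelayo, Seara and Wood \cite{HMPSW} answered it for $D\geq3$, and also answered the second. Their two results are Theorems~\ref{thm:Twin} and~\ref{thm:Max} below. Jannesari and Omoomi \cite{JO} later used the twin graph, in which the first result is phrased, to describe the $n$-vertex graphs of metric dimension $n-3$. We know of no proof of either theorem other than the one in \cite{HMPSW}.

Section~\ref{sec:Min} treats the first question. In \cite{HMPSW}, necessity is established by a chain of fourteen lemmas on distance layers and twin classes, and sufficiency is checked family by family. As in that paper, we test the complements of a diametral path and of small modifications of it. The new point is that a single exchange (Lemma~\ref{lem:Exchange}) shows that the edges between vertices off the path are determined by their edges to the path. The complement of the path leaves some pair of vertices unresolved, and a closest such pair then reveals the whole graph. Sufficiency becomes one count. The twin graph is needed only to translate the answer into its original form, and the case $D\leq2$ comes with no further work.

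Section~\ref{sec:Max} treats the second question. The upper bound argument and the extremal graph are those of \cite{HMPSW}. Most of the work there lies in computing distances in this graph, which takes eleven cases. We replace these cases by the observation that the vertices are the lattice points of a convex polytope that is closed under rounding up. Geneson, Kaustav and Labelle \cite{GKL} used the lattice points of a different polytope, with resolving vertices placed in the same way, for other extremal problems. Mol, Murphy and Oellermann \cite{MMO} studied such lattice embeddings in general. Rounding points of a segment is a standard device in discrete convex analysis; see for example \cite{MMTT}.

No result from these papers is assumed in our proofs.

\section{Graphs with Minimum Order}\label{sec:Min}

Every vertex resolves each pair that contains it. So a pair left unresolved by a set $S$ is disjoint from $S$. This gives the lower bound on the order.

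\begin{lem}[\cite{CEJO,KRR,Yushmanov}]\label{lem:Bound}
A connected graph $G$ of order $n$ and diameter $D$ has $\beta(G)\leq n-D$.
\end{lem}

\begin{proof}
Let $(u_0,\dots,u_D)$ be a shortest path of length $D$. The vertices $u_1,\dots,u_D$ have distinct distances to $u_0$, so the other $n-D$ vertices resolve $G$.
\end{proof}

\subsection{Tailed Cores}

A \emph{core} is a graph whose vertex set is a disjoint union $C\cup Z$ of one of two kinds, distinguished by a parameter $\delta$:
\begin{itemize}
\item $\delta=1$: the set $C$ is a clique and $Z$ is empty;
\item $\delta=2$: the set $C$ is independent, $Z$ is a nonempty clique or independent set, and all edges between $C$ and $Z$ are present.
\end{itemize}
Choose disjoint nonempty sets $L,R\subseteq C$. Add two new disjoint paths $T_L$ and $T_R$, the \emph{tails}, with $p\geq0$ and $q\geq0$ vertices respectively. Join the first vertex of $T_L$ to all of $L$, and the first vertex of $T_R$ to all of $R$; for an empty tail, do nothing. We call the resulting graph a \emph{tailed core}.

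In a tailed core, distinct vertices of $C$ are at distance $\delta$. The $i$-th vertex of $T_L$ is at distance $i$ from each vertex of $L$, and at distance $i+\delta$ from each vertex of $C\setminus L$. The same holds for $T_R$ and $R$. As the core has diameter $\delta$, the whole graph has diameter
\begin{equation}\label{eqn:Diam}
D=p+q+\delta.
\end{equation}

\begin{thm}\label{thm:Core}
A connected graph $G$ of order $n$ and diameter $D\geq1$ has $\beta(G)=n-D$ if and only if it is a tailed core.
\end{thm}

The proof is in Sections~\ref{sec:Nec} and~\ref{sec:Suf}. Taking $\delta=1$, $|C|=\beta+1$, $p=D-1$ and $q=0$ shows that the order $\beta+D$ occurs for all $\beta,D\geq1$. For $D=1$ the tailed cores are the complete graphs. For $D=2$ they are the cores with $\delta=2$, and the graphs formed from a complete graph by adding a vertex adjacent to some but not all of its vertices. This is the classification in \cite{CEJO}.

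\subsection{The Twin Graph}

We now state the characterisation of \cite{HMPSW} and show that it is a rewording of Theorem~\ref{thm:Core}.

Distinct vertices $u,v$ are \emph{twins} if they have the same neighbours outside $\{u,v\}$; equivalently, if the transposition $(u\,v)$ is an automorphism. In particular, no third vertex resolves a pair of twins. Since $(u\,w)=(u\,v)(v\,w)(u\,v)$ for distinct $u,v,w$, being equal or twins is an equivalence relation. Every permutation of a class is an automorphism. Hence each class is a clique or an independent set, and between two classes there are either all edges or none.

Identifying each class to a single vertex gives the \emph{twin graph} $G^*$. A vertex of $G^*$ has \emph{type} $(1)$ if its class is a singleton. Otherwise it has type $(K)$ if its class is a clique, and type $(N)$ if its class is independent. Type $(1K)$ means $(1)$ or $(K)$, and type $(1N)$ means $(1)$ or $(N)$.

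Write $P_{D+1}$ for the path $(u_0,\dots,u_D)$. Adding a new vertex whose only neighbour is $u_{k-1}$ gives the graph $P_{D+1,k}$. Adding instead a new vertex whose neighbours are $u_{k-1}$ and $u_k$ gives $P'_{D+1,k}$.

\begin{thm}[\cite{HMPSW}]\label{thm:Twin}
Suppose that $G$ is connected, with $n$ vertices and diameter $D\geq3$. Call a vertex of $G^*$ \emph{large} if its type is $(K)$ or $(N)$. Then $\beta(G)=n-D$ exactly when one of the following holds.
\begin{enumerate}
\item $G^*\cong P_{D+1}$, and either
\begin{enumerate}
\item at most one vertex is large; or
\item exactly two vertices are large, they are adjacent, and if one is a leaf of type $(K)$ then both have type $(K)$; or
\item exactly two vertices are large, they are at distance $2$, and both have type $(N)$; or
\item exactly three vertices are large, and one of them has two neighbours of type $(N)$.
\end{enumerate}
\item $G^*\cong P_{D+1,k}$ with $k\in[3,D-1]$. The vertex of degree $3$ has arbitrary type, its neighbours have type $(1N)$, and the remaining vertices have type $(1)$.
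\item $G^*\cong P'_{D+1,k}$ with $k\in[2,D-1]$. The vertices of the triangle have type $(1K)$, and the remaining vertices have type $(1)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof, assuming Theorem~\ref{thm:Core}]
First we rephrase (1). It holds if and only if $G^*\cong P_{D+1}$ and one of the following is true:
\begin{itemize}
\item[($2'$)] some non-leaf vertex has both neighbours of type $(1N)$, and no vertex outside these three is large;
\item[($3'$)] some edge has both ends of type $(1K)$, and no other vertex is large.
\end{itemize}
Indeed, each of ($2'$) and ($3'$) implies one of (a)--(d). Conversely, (c) and (d) give ($2'$). In (a) and (b), we have ($3'$) unless some vertex has type $(N)$. If one does, then ($2'$) holds, centred at a non-leaf neighbour of that vertex in (a), and at a large non-leaf, of type $(K)$ if there is one, in (b).

If (2) or ($2'$) holds, then $G$ is a tailed core with $\delta=2$: take $Z$ to be the class of the central vertex, and $C$ to be the union of the neighbouring classes. If (3) or ($3'$) holds, then $G$ is a tailed core with $\delta=1$: take $C$ to be the union of the classes on the triangle or edge.

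Now let $G$ be a tailed core, and put $M:=C\setminus(L\cup R)$. If a tail is empty, then moving $M$ into the corresponding set $L$ or $R$ does not change $G$. So assume that $M=\emptyset$ or $p,q\geq1$. Each of $L,R,M,Z$ consists of mutual twins. Identify each of these sets that is nonempty to a single vertex, and call the result $F$. If $M=\emptyset$ then $F\cong P_{D+1}$ by \eqref{eqn:Diam}. Otherwise $F\cong P_{D+1,p+2}$ when $\delta=2$, and $F\cong P'_{D+1,p+1}$ when $\delta=1$; here $p,q\geq1$ gives the ranges of $k$ in (2) and (3). As $D\geq3$, none of these graphs $F$ has twins. Twins of $G$ with distinct images would be twins in $F$, so $F=G^*$. The definition of a core now gives (2) or ($2'$) when $\delta=2$, and (3) or ($3'$) when $\delta=1$.
\end{proof}

\subsection{Proof of Necessity}\label{sec:Nec}

Assume that $\beta(G)=n-D$. Fix a shortest path $U=(u_0,\dots,u_D)$ of length $D$, and let $X$ be the set of vertices not on $U$. Since $|X|=n-D-1$, no set of $|X|$ vertices resolves $G$. For $x\in X$, define
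\[
\ell(x):=\dist(x,u_0)-1\qquad\text{and}\qquad r(x):=D+1-\dist(x,u_D).
\]
We write $\ell$ and $r$ when $x$ is understood.

\begin{lem}\label{lem:Exchange}
For all distinct $x,y\in X$, we have $y\sim x$ if and only if $y\sim u_{\ell(x)+1}$.
\end{lem}

\begin{proof}
The set $(X\setminus\{x\})\cup\{u_0\}$ leaves some pair in $\{x,u_1,\dots,u_D\}$ unresolved. The two vertices of this pair are equidistant from $u_0$, so they are $x$ and $u_{\ell(x)+1}$. They are also equidistant from $y$.
\end{proof}

\begin{lem}\label{lem:Distances}
For every $x\in X$, the first and last neighbours of $x$ on $U$ are $u_\ell$ and $u_r$. Moreover $0\leq r-\ell\leq2$, and
\begin{equation}\label{eqn:Dist}
\dist(x,u_i)=
\begin{cases}
\ell-i+1&\text{if }i\leq\ell,\\
i-r+1&\text{if }i\geq r.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Some neighbour $y$ of $x$ is at distance $\ell(x)$ from $u_0$. If $y$ is on $U$ then $y=u_{\ell(x)}$. Otherwise $\ell(y)+1=\ell(x)$, and Lemma~\ref{lem:Exchange}, with $x$ and $y$ interchanged, applies. In both cases $x\sim u_\ell$. Thus $\dist(x,u_i)\leq\ell-i+1$ for $i\leq\ell$, and equality holds because $\dist(x,u_0)=\ell+1$. Reversing $U$ gives the formula for $i\geq r$. So $u_\ell$ and $u_r$ are the first and last neighbours of $x$, and $r-\ell=\dist(u_\ell,u_r)\leq2$.
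\end{proof}

The set $X$ does not resolve $G$ either. So there are indices $a<b$ such that
\begin{equation}\label{eqn:Pair}
\dist(x,u_a)=\dist(x,u_b)\quad\text{for all }x\in X.
\end{equation}
Choose them with $b-a$ minimum. By \eqref{eqn:Dist}, neither $b\leq\ell$ nor $r\leq a$ is possible, so
\begin{equation}\label{eqn:Overlap}
\ell(x)<b\quad\text{and}\quad a<r(x)\quad\text{for all }x\in X.
\end{equation}

\begin{lem}\label{lem:Close}
$b-a\leq2$.
\end{lem}

\begin{proof}
Suppose that $b-a\geq3$, and let $x\in X$. If $\ell<a$, then $\ell=a-1$ and $r=a+1$ by \eqref{eqn:Overlap}. Hence $\dist(x,u_a)\leq2<b-a=\dist(x,u_b)$, contrary to \eqref{eqn:Pair}. So $a\leq\ell$, and symmetrically $r\leq b$. Now \eqref{eqn:Dist} and \eqref{eqn:Pair} give $\ell-a=b-r$. This number is positive, since $r-\ell<b-a$. By \eqref{eqn:Dist} again, $\dist(x,u_{a+1})=\dist(x,u_{b-1})$. This holds for all $x\in X$, and $a+1<b-1$, contradicting the choice of $a$ and $b$.
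\end{proof}

We show that $X\cup\{u_a,\dots,u_b\}$ induces a core with $\delta=b-a$. By \eqref{eqn:Pair}, each $x\in X$ is adjacent to both of $u_a,u_b$ or to neither.

\medskip
\textbf{Case 1.} $b=a+1$: By \eqref{eqn:Overlap} and $r-\ell\leq2$, each $x\in X$ has
\[
(\ell,r)\in\{(a,b),\ (a-1,b),\ (a,b+1)\}.
\]
So $x$ is adjacent to one of $u_a,u_b$, and hence to both. Since $\ell+1\in\{a,b\}$, Lemma~\ref{lem:Exchange} shows that $X$ is a clique. Thus $C:=X\cup\{u_a,u_b\}$ is a clique.

\medskip
\textbf{Case 2.} $b=a+2$: Let $m:=a+1$. Let $X_1$ be the set of vertices in $X$ adjacent to $u_a$ and $u_b$, and let $X_0:=X\setminus X_1$. Each $x\in X_1$ has $(\ell,r)=(a,b)$. Each $x\in X_0$ has $\ell,r\notin\{a,b\}$, and $\ell\leq m\leq r$ by \eqref{eqn:Overlap}, so
\[
(\ell,r)\in\{(m,m),\ (a-1,m),\ (m,b+1)\}.
\]
Thus $x\in X_0$ is adjacent to $u_m$ and has $\ell+1\in\{a,b\}$. By Lemma~\ref{lem:Exchange}, its set of neighbours in $X$ is $X_1$. Hence $C:=X_0\cup\{u_a,u_b\}$ is independent and is completely joined to $Z:=X_1\cup\{u_m\}$. For distinct $x,y\in X_1$, the same lemma gives
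\[
y\sim u_m\iff y\sim x\iff x\sim u_m.
\]
So $Z$ is a clique or an independent set.

\medskip
In both cases, every $x\in X$ has $\ell\geq a-1$ and $r\leq b+1$, and
\[
L:=\{u_a\}\cup\{x\in X:\ell(x)=a-1\},\qquad
R:=\{u_b\}\cup\{x\in X:r(x)=b+1\}
\]
are disjoint subsets of $C$. The path $U$ has no chords. So by Lemma~\ref{lem:Distances}, $G$ is a tailed core with tails $T_L=(u_{a-1},\dots,u_0)$ and $T_R=(u_{b+1},\dots,u_D)$. \qed

\subsection{Proof of Sufficiency}\label{sec:Suf}

Let $S$ resolve a tailed core $G$, and let $t\in\{0,1,2\}$ be the number of tails that meet $S$. We count the vertices outside $S$.

The tails contain at most $p+q-t$ of them. The set $Z$ contains at most $\delta-1$, since it consists of mutual twins and is empty when $\delta=1$. Now split $C$ into $t+1$ blocks: the $t$ sets to which the tails meeting $S$ are attached, and the remainder. Two vertices of $C\setminus S$ in the same block are equidistant from each vertex of $S$, whether that vertex lies in $C$, in $Z$ or in a tail. So $|C\setminus S|\leq t+1$. By \eqref{eqn:Diam},
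\[
n-|S|\leq(p+q-t)+(\delta-1)+(t+1)=D.
\]
Hence $\beta(G)\geq n-D$, and equality follows from Lemma~\ref{lem:Bound}. This proves Theorem~\ref{thm:Core}, and with it Theorem~\ref{thm:Twin}. \qed

\section{Graphs with Maximum Order}\label{sec:Max}

We turn to the second theorem of \cite{HMPSW}. It is stated there for $D\geq2$; the proof below also covers $D=1$.

\begin{thm}[\cite{HMPSW}]\label{thm:Max}
Let $\beta,D\geq1$ be integers. The largest number of vertices in a connected graph of metric dimension $\beta$ and diameter $D$ equals
\[
f(\beta,D):=\left(\left\lfloor\frac{2D}{3}\right\rfloor+1\right)^{\beta}+\beta\sum_{i=1}^{\ceil{D/3}}(2i-1)^{\beta-1}.
\]
\end{thm}

With $A:=\ceil{D/3}$, this number is
\[
f(\beta,D)=(D-A+1)^\beta+\beta\sum_{r=0}^{A-1}(2r+1)^{\beta-1}.
\]
For completeness we include the count from \cite{HMPSW} that gives the upper bound.

\begin{lem}\label{lem:Upper}
A connected graph of metric dimension $\beta$ and diameter $D$ has at most $f(\beta,D)$ vertices.
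\end{lem}

\begin{proof}
Let $\{v_1,\dots,v_\beta\}$ be a resolving set, so that each vertex $x$ is determined by the numbers $x_i:=\dist(x,v_i)$. At most $(D-A+1)^\beta$ vertices have every $x_i\geq A$. Any other vertex has $x_i=r$ for some $i$ and some $r\in[0,A-1]$. Then each $x_j$ is within $r$ of $\dist(v_i,v_j)$, which leaves at most $(2r+1)^{\beta-1}$ vertices for each choice of $i$ and $r$.
\end{proof}

For the lower bound, let $B:=\ceil{D/3}+\floor{D/3}$ and define the convex polytope
\[
\Pi:=\{x\in\mathbb{R}^\beta:\ 0\leq x_i\leq D\text{ for all }i,\ \ |x_j-B|\leq x_i\text{ for all }i\neq j\}.
\]
Write $\|x\|:=\max_i|x_i|$. Let $G$ be the graph on $\Pi\cap\mathbb{Z}^\beta$ in which $x\sim y$ if and only if $\|x-y\|=1$.

\begin{lem}\label{lem:Order}
$G$ has at least $f(\beta,D)$ vertices, and $(D,\dots,D)$ is one of them.
\end{lem}

\begin{proof}
We have $B-A\in\{A-1,A\}$ and $B+A\in\{D,D+1\}$, so
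\[
[B-A+1,B+A-1]\subseteq[A,D]\subseteq[B-A,B+A].
\]
By the second inclusion, all $(D-A+1)^\beta$ points of $[A,D]^\beta$ lie in $\Pi$.

Now fix $i\in[1,\beta]$ and $r\in[0,A-1]$. Consider the $(2r+1)^{\beta-1}$ lattice points with $x_i=r$ and $|x_j-B|\leq r$ for all $j\neq i$. By the first inclusion, these $x_j$ lie in $[A,D]$. So $x_i$ is the only coordinate below $A$, and no point is counted twice. Each such point lies in $\Pi$: for $j\neq i$, the number $|x_j-B|\leq r$ is at most every coordinate, and $|x_i-B|=B-r\leq x_j$.
\end{proof}

\begin{lem}\label{lem:Round}
$\dist(x,y)=\|x-y\|$ for all vertices $x,y$ of $G$.
\end{lem}

\begin{proof}
The inequalities defining $\Pi$ are $0\leq x_i\leq D$, $x_i+x_j\geq B$ and $x_j\leq x_i+B$. Each remains true when all coordinates are rounded up to integers. Let $x\neq y$ and $m:=\|x-y\|$. By convexity, the coordinatewise ceilings
\[
\left\lceil x+\tfrac{t}{m}(y-x)\right\rceil,\qquad t=0,1,\dots,m,
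\]
are vertices of $G$. If two reals differ by at most $1$, then so do their ceilings. So consecutive vertices in this list are equal or adjacent, and $\dist(x,y)\leq m$. The reverse inequality holds because an edge changes each coordinate by at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Max}]
Let $v_i$ be the vertex of $G$ whose $i$-th coordinate is $0$ and whose other coordinates are $B$. By Lemma~\ref{lem:Round} and the definition of $\Pi$, every vertex $x$ satisfies
\[
\dist(x,v_i)=\max\bigl(\{x_i\}\cup\{|x_j-B|:j\neq i\}\bigr)=x_i.
\]
So $\{v_1,\dots,v_\beta\}$ resolves $G$, and $\beta(G)\leq\beta$. All distances are at most $D$ by Lemma~\ref{lem:Round}, and $(D,\dots,D)$ is at distance $D$ from $v_1$. So $G$ has diameter $D$, and Lemmas~\ref{lem:Order} and~\ref{lem:Upper} give
\[
f(\beta,D)\leq|V(G)|\leq f(\beta(G),D).
\]
Since $f$ is strictly increasing in its first argument, $\beta(G)=\beta$ and $|V(G)|=f(\beta,D)$. Thus the bound of Lemma~\ref{lem:Upper} is attained.
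\end{proof}

\begin{thebibliography}{10}

\bibitem{CEJO}
\textsc{G.~Chartrand, L.~Eroh, M.~A. Johnson, and O.~R. Oellermann}.
Resolvability in graphs and the metric dimension of a graph.
\emph{Discrete Appl. Math.}, 105:99--113, 2000.

\bibitem{GKL}
\textsc{J.~Geneson, S.~Kaustav, and A.~Labelle}.
Extremal results for graphs of bounded metric dimension.
arXiv:2008.13302, 2020.

\bibitem{HM}
\textsc{F.~Harary and R.~A. Melter}.
On the metric dimension of a graph.
\emph{Ars Combinatoria}, 2:191--195, 1976.

\bibitem{HMPSW}
\textsc{C.~Hernando, M.~Mora, I.~M. Pelayo, C.~Seara, and D.~R. Wood}.
Extremal graph theory for metric dimension and diameter.
\emph{Electron. J. Combin.}, 17(1):\#R30, 2010.
Our comparisons are with arXiv:0705.0938 (May 2007), where the two main results are Theorems~2.14 and~3.1.

\bibitem{JO}
\textsc{M.~Jannesari and B.~Omoomi}.
Characterization of $n$-vertex graphs with metric dimension $n-3$.
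\emph{Math. Bohem.}, 139(1):1--23, 2014.

\bibitem{KRR}
\textsc{S.~Khuller, B.~Raghavachari, and A.~Rosenfeld}.
Landmarks in graphs.
\emph{Discrete Appl. Math.}, 70(3):217--229, 1996.

\bibitem{MMO}
\textsc{L.~Mol, M.~J.~H. Murphy, and O.~R. Oellermann}.
The threshold dimension of a graph.
arXiv:2001.09168, 2020.

\bibitem{MMTT}
\textsc{S.~Moriguchi, K.~Murota, A.~Tamura, and F.~Tardella}.
Discrete midpoint convexity.
\emph{Math. Oper. Res.}, 45(1):99--128, 2020.

\bibitem{Slater}
\textsc{P.~J. Slater}.
Leaves of trees.
\emph{Congr. Numer.}, 14:549--559, 1975.

\bibitem{Yushmanov}
\textsc{S.~V. Yushmanov}.
Estimates for the metric dimension of a graph in terms of the diameters and the number of vertices.
\emph{Vestnik Moskov. Univ. Ser. I Mat. Mekh.}, 103:68--70, 1987.

\end{thebibliography}

\end{document}
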